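\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\renewcommand{\paragraph}[1]{\vspace{0.1in}\noindent{\bf\boldmath #1}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\mate}{\operatorname{mate}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}

\title{Search Trees in Optimal Space with Constant Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tiny pointers of Bender, Conway, Farach-Colton, Kuszmaul, and Tagliavini make rotation-based binary search trees succinct, subject to a tradeoff. Their construction is randomized, stores keys uncompressed, and slows modifications by a factor $O(r)$ in order to waste only $O(n\log^{(r)}n)$ bits. This paper shows that search-tree algorithms need no such tradeoff. For a tree on $n$ keys from a universe of size $U$, with $v$-bit values, we prove that:
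\begin{itemize}[noitemsep]
\item Any algorithm that navigates, rotates, inserts, and deletes through a constant number of fingers can be simulated deterministically, with constant amortized overhead, in $\log\binom Un+nv+O(n+U^\eps)$ bits. For polynomial-size universes, this is within $O(n)$ bits of the information-theoretic minimum.
\item If the key set is fixed, then the shape of the tree can be stored in $2n+o(n)$ bits, with navigation and rotations at arbitrary nodes in constant worst-case time. The entire tree then fits within $o(n)+O(\log\log U)$ bits of the minimum.
\end{itemize}
Both results apply to splay trees and red-black trees. The main idea is to replace the pointers into a block of keys by the \emph{update history} of the block. A search tree can produce only a few histories quickly, and whenever it produces any other history, it has done enough work to pay for rebuilding the block.
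\end{abstract}

\section{Introduction}

How much larger must a binary search tree be than the set that it stores? There are fewer than $4^n$ shapes on $n$ nodes, so counting suggests an answer of two bits per key. A textbook implementation spends $\Theta(\log n)$ bits per key on pointers. It also writes each key in full, although a sorted set needs about $\log n$ fewer bits per key than that.

The difficulty is to remove this waste from a tree that keeps changing. Classical succinct dynamic trees \cite{MRS,RR} do not support fast rotations, and the updates of Navarro and Sadakane \cite{NS} take superconstant time. Bender, Conway, Farach-Colton, Kuszmaul, and Tagliavini \cite{Tiny} used \defn{tiny pointers} to give a black-box transformation that does support rotations. With $a$-bit keys and $v$-bit values it uses $na+nv+O(n+n\log^{(r)}n)$ bits, and it takes $O(r)$ time per modification with high probability. Here $\log^{(r)}$ is the $r$-fold logarithm. Thus $O(n)$ wasted bits cost a slowdown of $O(\log^*n)$.

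The tradeoff is inherited from a hash table \cite{BFKKL}, and for hash tables it is optimal: Li, Liang, Yu, and Zhou \cite{LLYZ} proved that a dictionary with $O(n)$ redundant bits needs $\Omega(\log^*n)$ time per operation. It is natural to suspect that search trees face the same barrier.

\paragraph{Why search trees are different.}
An update to a dictionary can name any position. An update to a search tree happens at a node that the algorithm has walked to, and each step of the walk carries only $O(1)$ bits. More importantly, this remains true \emph{locally}. As seen from one interval of keys, the execution is again that of a search tree, and each operation is seen by at most two intervals of a partition.

Now take a block of $\Theta(\log U)$ consecutive keys. Append each new record wherever there is room, and do not sort the block again. An arbitrary permutation of the records would take $\Theta(\log\log U)$ bits per key to describe. But until the tree has performed $\Omega(\log U)$ operations on the block, the permutation is one of only $2^{O(\log U)}$ possibilities. It therefore fits in a word, and a table can decode it. Once the tree has performed that many operations, we can afford to sort.

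\paragraph{This paper.}
We turn this observation into a general simulation of search-tree algorithms. We also give a second construction, for fixed key sets, that is optimal even in the coefficient of $n$.

\subsection{Results: Removing the Time/Space Tradeoff}

\paragraph{Dynamic key sets.}
Theorem~\ref{thm:dynamic} supports finger moves, rotations, insertions, and deletions in $O(1)$ amortized time, using
\[
\log\tbinom Un+nv+O(n+U^\eps)
\]
bits for any constant $\eps>0$. Compared with \cite{Tiny}, this removes the $\log^*n$ factor and the randomness, so the bound also holds against an adaptive adversary. It also saves a further $n\log n-O(n)$ bits on the keys. The $O(n)$ term cannot be improved by more than a constant factor.

\paragraph{Fixed key sets.}
Dynamic optimality is usually studied for a fixed set of keys. In this setting, Theorem~\ref{thm:fixed} stores the shape in $2n+o(n)$ bits and takes $O(1)$ worst-case time per operation. Nodes are named by their ranks, so the user may hold any number of them, and the names never change.

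\paragraph{What is not proved.}
These results are specific to search trees and do not replace tiny pointers in their other applications. The transformation of \cite{Tiny} lets the user hold arbitrarily many nodes, and its time bounds are not amortized. We match those two features only for fixed key sets. Our simulations preserve competitive ratios, but they do not decide the dynamic-optimality conjecture.

\subsection{Relationship to Earlier Techniques}

That a sequence of local changes has an encoding of linear length goes back to Sleator, Tarjan, and Thurston \cite{STT}. Blum, Chawla, and Kalai \cite{BCK} used such a count for search trees, and Wilber \cite{Wilber} restricted executions to intervals of keys in order to prove lower bounds. We combine these two ideas and use them to \emph{address memory}.

The remaining ingredients adapt standard tools: Elias--Fano coding \cite{Elias}, collections of extendible arrays \cite{RR}, Frederickson's tree partitions \cite{Fred}, and the pioneer method for matching parentheses \cite{Jacobson,GRRR}. We prove the versions that we need. Compressed ordered dictionaries \cite{BB,BHKLZ} address a related problem, but they choose their own internal organization. Here the shape of the tree belongs to the user.

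\section{Preliminaries}\label{sec:prelim}

\paragraph{Operations.}
A search tree stores $n$ distinct keys from $\{0,\dots,U-1\}$, each with a $v$-bit value. The root has a virtual parent $\bot$. The user has $k$ \defn{fingers}, each at a node or at $\bot$, and may perform the following operations:
\begin{itemize}[noitemsep]
\item \textsc{Move}: move a finger to its parent or to a specified child, or learn that there is none.
\item \textsc{Jump}: move a finger to $\bot$ or to the position of another finger.
\item \textsc{Access}: read the key at a finger, or read or write the value there.
\item \textsc{Rotate}: rotate the node at a finger above its parent, if it is not the root.
\item \textsc{Insert}: attach a new leaf at an empty child position of a finger. The user supplies a value and a key that belongs in that position.
\item \textsc{Delete}: splice out the node at a finger, which must have at most one child. Fingers at that node move to its parent.
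\end{itemize}
Balance information, such as a color, is part of the value. Throughout, $k$ is a constant.

\paragraph{Model.}
We use a word RAM with $w=\Theta(\log U)$ bits per word, and we assume $v=O(w)$. Memory consists of a constant number of arrays that grow and shrink at their ends, and space is their total length. We count all lookup tables. Logarithms are base two.

\paragraph{The space lower bound.}
There are $\binom Un$ key sets, $2^{nv}$ choices of values, and $\frac1{n+1}\binom{2n}{n}$ shapes, and the operations can distinguish all combinations. So any representation needs
\begin{equation}\label{eq:lower}
\log\tbinom Un+nv+2n-O(\log n)
\end{equation}
bits in the worst case.

\section{Counting the Histories of a Block}\label{sec:hist}

This section contains the main idea. We show that any block of keys either has a history with a short name, or has been the subject of many operations.

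\paragraph{Blocks and histories.}
A \defn{block} is an interval of the universe, together with the keys currently in it. Blocks are created and destroyed over time. The blocks that exist at any moment are disjoint, and the interval of a block is fixed during its life. The \defn{history} of a block is the number of keys it had at creation, followed by the list of its later updates. Each update is recorded only as ``insert at rank $i$'' or ``delete at rank $i$,'' with ranks taken within the block.

\paragraph{Cheap histories.}
A \defn{marked tree} is a binary tree with $k$ markers, each at a node or at $\bot$. A \defn{step} on a marked tree is one of the following:
\begin{itemize}[noitemsep]
\item Simultaneously, each marker moves to $\bot$ or to a position at distance at most one from some marker.
\item One \textsc{Rotate}, \textsc{Insert}, or \textsc{Delete} is performed at a marker.
\end{itemize}
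A sequence of steps produces a history, by recording the initial size and the inorder rank of each inserted or deleted node. Fix an integer $B\ge1$. A history is \defn{cheap} if it is produced by at most $B$ steps from some marked tree with at most $6B$ nodes.

Every prefix of a cheap history is cheap. A history with initial size at most $6B$ and a single update is cheap, since we may choose the initial tree and markers to suit that update.

\begin{lem}\label{lem:count}
There are $2^{O(B)}$ cheap histories, and they can be listed in time $2^{O(B)}$.
\end{lem}
\begin{proof}
There are at most $4^s(s+1)^k$ marked trees with $s$ nodes, and at most $(4k+1)^k+4k$ choices for each step. Enumerate all the possibilities with $s\le6B$ and at most $B$ steps.
\end{proof}

\paragraph{Charging operations to blocks.}
A \textsc{Move} \defn{involves} the lower endpoint of the edge that it traverses. A \textsc{Rotate} involves both endpoints of the rotated edge. An \textsc{Insert} or \textsc{Delete} involves the node that is inserted or deleted. An operation is an \defn{event} of a block if it involves a key in that block. Each operation is therefore an event of at most two blocks.

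\begin{lem}\label{lem:events}
If a block is created with at most $6B$ keys and has had at most $B/2$ events, then its history is cheap.
\end{lem}
\begin{proof}
Let $T$ be the search tree and $\beta$ the block. Let $T_\beta$ be the tree on the keys of $\beta$ in which the parent of a key is its deepest proper ancestor in $\beta$, or $\bot$ if it has none. The lowest common ancestor of two keys of an interval lies in that interval. Hence $T_\beta$ has at most one root, and each node has at most one child on each side. Thus $T_\beta$ is a binary search tree. For each finger, place a marker at its deepest ancestor in $\beta$, counting the finger's own node, or at $\bot$ if there is none.

An operation that is neither a \textsc{Jump} nor an event of $\beta$ leaves this marked tree unchanged. In particular, a rotation changes only ancestor relations in which the ancestor is one of the two rotated nodes. A \textsc{Jump} sends one marker to $\bot$ or to another marker. So the combined effect of \emph{all} the operations between two consecutive events of $\beta$ is a single step.

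We claim that each event is also a single step.
\begin{itemize}
\item A \textsc{Move} into or out of a node $z\in\beta$, along the edge above $z$, moves one marker along the edge above $z$ in $T_\beta$.
\item An \textsc{Insert} of $z\in\beta$ attaches a leaf to $T_\beta$ at the marker of the acting finger.
\item A \textsc{Delete} of $z\in\beta$ removes a node with at most one child in $T_\beta$. It is a \textsc{Delete} at the marker of the acting finger.
\item Suppose that $y$ is rotated above its parent $x$. By symmetry, let $y$ be the left child. Let $A$ be the left subtree of $y$, and $C$ the right subtree of $x$. The rotation makes $y$ an ancestor of $C\cup\{x\}$, and it stops $x$ from being an ancestor of $A\cup\{y\}$. No other ancestor relation changes.

If $x,y\in\beta$, then $T_\beta$ undergoes the same rotation, and the markers stay at their nodes. If only $y\in\beta$, then $\beta$ misses $C\cup\{x\}$, so $T_\beta$ is unchanged. The markers of fingers in $C\cup\{x\}$ move to $y$, where the acting finger has its marker. If only $x\in\beta$, then $\beta$ misses $A\cup\{y\}$, and again $T_\beta$ is unchanged. The markers of fingers in $A\cup\{y\}$ move from $x$ to its parent in $T_\beta$.
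\end{itemize}
So $e$ events are simulated by at most $2e$ steps, and these steps produce the history of $\beta$.
\end{proof}

The trees $T_\beta$ appear only in this proof. The data structure never builds them, and it never records a move or a rotation in a history.

\section{Upper Bound for Dynamic Key Sets}\label{sec:dynamic}

In this section we prove the following theorem.

\begin{thm}\label{thm:dynamic}
Fix constants $k\ge1$ and $\eps>0$. There is a deterministic representation of a $k$-finger search tree such that, after $O(U^\eps)$ preprocessing time, (i) any $m$ operations on an initially empty tree take $O(m)$ time, (ii) \textsc{Move}, \textsc{Jump}, and \textsc{Access} take $O(1)$ worst-case time, and (iii) whenever the tree has $n$ keys, the space used is
\[
\log\tbinom Un+nv+O(n+U^\eps)\quad\text{bits.}
\]
\end{thm}

We may assume that $U$ is sufficiently large. Set $B=\lfloor\gamma\log U\rfloor$, where $\gamma>0$ is a small constant depending on $k$ and $\eps$. Every table below has size and construction time $2^{O(B)}$, which is $O(U^\eps)$ if $\gamma$ is small enough. Since $B=\Theta(w)$, we can afford $O(1)$ words of overhead for every $B$ keys.

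The proof uses three building blocks. The first manages memory, the second stores keys and values, and the third stores the shape.

\paragraph{The first building block: arrays with $O(1)$ wasted words.}

\begin{lem}\label{lem:arrays}
One can maintain a collection of arrays, each of $O(w)$ words, with an overhead of $O(1)$ words per array plus $O(w^2)$ words in total. Reading or writing a word takes $O(1)$ worst-case time. Appending or removing a last word takes $O(1)$ amortized time. Creating or destroying an array takes $O(w)$ amortized time.
\end{lem}
\begin{proof}
Let $p=\lceil\sqrt w\rceil$. Each array consists of full \defn{pages} of $p$ words, followed by at most $2p$ \defn{single} words. When there are $2p$ singles, we pack the first $p$ into a page. When a word must be removed and there are no singles, we unpack the last page. Each conversion handles $O(p)$ words, and conversions are $\Omega(p)$ operations apart.

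The arrays are kept in \defn{groups} of $w^2$. A group stores its pages in one stack and its singles in another. When a page or single is freed, the top item of its stack moves into the hole. A stack has $O(w^3)$ words, so a position in it takes $O(\log w)$ bits. Each array has a directory of the positions of its $O(\sqrt w)$ items. Each item has an $O(\log w)$-bit reference back to its directory entry, so that moving the item requires only one directory update. At full capacity, the directories and references take $O(\sqrt w\log w)=O(w)$ bits per array. We store them in a fixed-size \defn{descriptor} of $O(w^2)$ words per group.

Each stack is stored in $O(w)$ \defn{frames} of $w^2$ words, whose addresses are in the descriptor. A stack acquires a frame when it is full, and it releases one when two are empty. All frames are stored contiguously, each with one extra word identifying its owner. A released frame is overwritten by the last frame. This takes $O(w^2)$ time, and the stack must have shrunk by $w^2$ words since it last acquired or released a frame. The overhead of a group is $O(w^2)$ words.

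Finally, we keep the groups filled in order. When an array is destroyed, the last array of the last nonempty group is copied into its place, and its owner is notified through a pointer in the descriptor. The last group is discarded only when the last two are both empty, so the cost of creating and discarding groups is amortized over $w^2$ arrays. All but two groups are full, which gives the space bound.
\end{proof}

\paragraph{The second building block: blocks addressed by their histories.}
We partition the universe into blocks, which form a doubly linked list. A block is created with between $3B$ and $6B$ keys, unless it is the only block, in which case it may have fewer. We maintain the invariant that \emph{every block has a cheap history}. A cheap history has at most $B$ updates. So each block always has at most $7B$ keys, and it has at least $2B$ unless it is the only block.

Consider a block whose interval starts at $a$ and has length $\Delta$. Let $\ell\ge0$ be the least integer with $\Delta\le2^\ell B$. The \defn{record} of a key $x$ consists of the low $\ell$ bits of $x-a$ and the value of $x$. The records are packed, without gaps, in an array from Lemma~\ref{lem:arrays}. At creation they are in sorted order. An insertion appends its record, and a deletion overwrites its record with the last one.

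We also give each key a \defn{name} that stays fixed for the life of the block. The $s$ initial keys are named $1,\dots,s$ in order. If the $j$-th update is an insertion, its key is named $s+j$.

The history determines both the order of the records and the names. Using Lemma~\ref{lem:count}, we number the cheap histories and precompute tables for the following questions:
\begin{itemize}[noitemsep]
\item Given a history and a rank, where is the record of that rank?
\item Given a history, what is the name for a given rank, or the rank for a given name?
\item Given a history and one more update, is the extended history cheap, and if so, what is its number?
\end{itemize}

Each block has a \defn{header} of $O(1)$ words. It holds $a$, $\Delta$, $\ell$, the number of the history, the list pointers, and the location of the array. It also holds the high parts $\lfloor(x-a)/2^\ell\rfloor\in\{0,\dots,B-1\}$ of the keys, in sorted order, with their differences written in unary. This string has at most $8B$ bits, so tables can read, insert, or delete the high part of a given rank. Given a block and a rank, we can therefore access the key and value in $O(1)$ time. If an update keeps the history cheap, we can perform it in $O(1)$ amortized time.

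If an update would make the history not cheap, we first \defn{rebuild}. We read the keys of the block and of one neighbor, if it has one, in sorted order. We then replace these blocks by $O(1)$ new blocks, of the allowed sizes, that cover the same interval. This is possible because two blocks together have at least $4B$ keys. A rebuild takes $O(B)$ amortized time. The update is then the first update of a new block, so it leaves that block's history cheap.

\begin{prp}\label{prp:blocks}
Any $m$ operations cause at most $4m/B$ rebuilds. The blocks occupy $\log\binom Un+nv+O(n+w^3)$ bits.
\end{prp}
\begin{proof}
By Lemma~\ref{lem:events}, the block that triggers a rebuild has had more than $B/2$ events, if we count the pending update. An operation is counted for at most two blocks in all. Indeed, an update involves only one key, and it is counted at most once before a rebuild and once after. This proves the first claim.

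Suppose that block $\beta$ has $n_\beta\ge1$ keys and parameters $\Delta_\beta$ and $\ell_\beta$. Since $n_\beta\le\min(7B,\Delta_\beta)$, we have $\ell_\beta\le\log(\Delta_\beta/n_\beta)+4$. By the concavity of the logarithm,
\[
\sum_\beta n_\beta\ell_\beta\le n\log\frac Un+4n\le\log\binom Un+4n.
\]
The values take $nv$ bits. There are $O(1+n/B)$ blocks, so the headers and the overhead of Lemma~\ref{lem:arrays} take $O(n+w^3)$ bits.
\end{proof}

\paragraph{The third building block: pieces of the tree.}
The shape is stored using a second partition, unrelated to the blocks. A \defn{piece} is a connected set of at most $B$ nodes with at most two \defn{holes}, where a hole is an edge to a child outside the set. We partition the tree into pieces. The partition is \defn{maximal} if no piece can be merged with its parent piece to form a piece.

\begin{lem}\label{lem:pieces}
A maximal partition has at most $6n/B+2$ pieces.
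\end{lem}
\begin{proof}
Consider a nonroot piece with at most one hole. Its union with its parent has at most two holes, so the union must have more than $B$ nodes. Each piece belongs to at most three such unions, so there are at most $3n/B$ such pieces. The pieces form a binary tree, so there are fewer pieces with two holes than with none.
\end{proof}

A piece is stored in $O(1)$ words: an $O(B)$-bit code for its shape and holes, and pointers to the adjacent pieces. A finger is a pointer to a piece and an index within it. \textsc{Move} and \textsc{Jump} then take $O(1)$ time by table lookup.

We must still connect the two partitions. The holes divide the nodes of a piece into at most three \defn{runs}, each consisting of consecutive keys of the whole tree. The nonempty runs of all pieces are kept in a doubly linked list in key order. Each run stores an \defn{anchor}, which is a pointer to the block of its first key together with the name of that key.

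To find the record of a node, we convert the anchor of its run into a rank and add the node's offset in the run. A run has at most $B$ keys, so the result lies in the anchor's block or in the next one. Thus \textsc{Access} takes $O(1)$ time. Because anchors use names, an update to a block does not invalidate the anchors at its other keys.

\begin{lem}\label{lem:isolate}
In $O(1)$ time, any node $u$ at or next to a finger can be made into a piece by itself, while creating only $O(1)$ pieces. Two adjacent pieces whose union is a piece can be merged in $O(1)$ time.
\end{lem}
\begin{proof}
In the piece of $u$, mark $u$ and the upper endpoints of the holes. Close the marked set under lowest common ancestors, which leaves at most five marked nodes. Make each marked node a piece. There are $O(1)$ remaining components. Each has at most one hole, since two holes would lead to marked nodes whose lowest common ancestor lies in the component. So the components are pieces too.

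A table gives the new codes and the new indices of the fingers. Each new run is part of an old run, so its anchor can be computed as in \textsc{Access}. Only $O(1)$ pointers change. A merge is likewise a table lookup, followed by $O(1)$ pointer changes and concatenations of adjacent runs.
\end{proof}

\paragraph{Putting the pieces together.}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
It remains to implement the three modifying operations and to account for their cost.

For a \textsc{Rotate}, isolate the two rotated nodes using Lemma~\ref{lem:isolate}. The rotation then changes only the codes of these two pieces and $O(1)$ pointers between pieces. It does not affect the runs or the blocks.

For an \textsc{Insert}, isolate the parent of the new leaf. The new key is adjacent in sorted order to its parent. It therefore belongs either next to the parent in the same block, or at one end of a neighboring block. Update that block, and create a piece and a run for the leaf. For a \textsc{Delete}, isolate the node and its parent, update the node's block, and remove its piece and run. The case of an empty tree is immediate.

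A rebuild changes the names of $O(B)$ consecutive keys, at or next to the acting finger. The runs anchored at those keys are within $O(B)$ positions of the finger's run in the list of runs. We walk along the list and replace their anchors, which takes $O(B)$ time. By Proposition~\ref{prp:blocks}, all rebuilds together take $O(m)$ time.

After each modification we restore maximality. We test each new or changed piece against its parent and children, merge whenever possible, and test each merged piece again. An operation creates $O(1)$ pieces and a merge removes one, so this takes $O(m)$ time in total. By Lemma~\ref{lem:pieces}, the pieces and runs occupy $O(n+w)$ bits.

Finally, headers and pieces are allocated as fixed-size cells from one pool with a free list. When more than half of the cells are free, we compact the pool and update all pointers into it. These pointers lie in the pool itself, in the fingers, and in one descriptor entry per block. Compaction therefore takes time and scratch space linear in the size of the pool, and it is paid for by the freed cells. The pool always has $O(1+n/B)$ cells.

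Adding the pool, the tables, and the bound of Proposition~\ref{prp:blocks} gives the claimed space, since $w^3=O(U^\eps)$.
\end{proof}

\section{Upper Bound for Fixed Key Sets}\label{sec:fixed}

When there are no insertions or deletions, we can attain the coefficient $2$ in \eqref{eq:lower}, and we need neither fingers nor amortization.

\begin{thm}\label{thm:fixed}
Fix a constant $\delta\in(0,1)$. A binary search tree on the keys $1,\dots,n$ can be stored deterministically in $2n+O(n/\log^{1-\delta}n)$ bits so that, given any key, finding its parent, finding either child, and rotating it above its parent each take $O(1)$ worst-case time.
\end{thm}

The proof has two parts. We first choose a parenthesis encoding in which a rotation shifts nothing. We then show how to maintain the matching of the parentheses.

\paragraph{An encoding with fixed positions.}
Add a sentinel node $0$ whose right child is the root. Represent the edge from a parent $p$ to a child $c$ by an arc on the positions $1,\dots,2n$:
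\[
(2p+1,\;2c)\ \text{ if $c$ is a right child},\qquad (2c,\;2p-1)\ \text{ if $c$ is a left child}.
\]

\begin{lem}\label{lem:arcs}
These arcs form a noncrossing perfect matching. A rotation changes at most three arcs.
\end{lem}
\begin{proof}
Let the subtree of $c$ have keys $a,\dots,b$. We show by induction that its edges match the positions $2a,\dots,2c-1$ among themselves, and the positions $2c+1,\dots,2b$ among themselves, without crossings.

If $c$ has no left child, the first range is empty. Otherwise, let $c'$ be the left child. By induction, the edges below $c'$ match $2a,\dots,2c'-1$ and $2c'+1,\dots,2c-2$ separately. The arc $(2c',2c-1)$ encloses the second of these ranges and completes the matching. The right side is symmetric. The arc from the sentinel covers position $1$ and the position of the root, which completes the first claim.

A rotation changes the parents of at most three nodes, which gives the second claim.
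\end{proof}

We store the $2n$-bit string that marks each position as the \defn{opening} or the \defn{closing} of its arc. Write $\mate(q)$ for the other end of the arc at $q$. The parent of $c$ is read off from $\mate(2c)$. Node $p$ has a left child exactly when $2p-1$ is a closing, and it has a right child exactly when $p<n$ and $2p+1$ is an opening. In either case, the child is half the mate of that position. So it suffices to support $\mate$ under changes to $O(1)$ arcs.

\paragraph{Sparse maps.}
Divide the positions into \defn{segments} of length $b=\lceil\frac14\log n\rceil$. Group the segments into \defn{zones} of $S=\Theta(\log^5n)$ positions.

\begin{lem}\label{lem:sparse}
Let $r=O(\log n)$. A partial map from positions to $r$-bit values, with at most $M$ entries, can be stored in $O(M(r+\log^\delta n)+n/\log n)$ bits. Reading, writing, or deleting an entry takes $O(1)$ worst-case time, as does finding the nearest entry before or after a given position within its zone.
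\end{lem}
\begin{proof}
In each zone, store the nonempty nodes of a trie with fanout $\lceil\log^{\delta/2}n\rceil$ and height $O(1/\delta)$. A node is a fixed-size cell. It holds its level and prefix, a bitmap of its children, references to them, and room for a value. A reference is an index into the zone's own list of $O(S)$ cells, so it takes $O(\log\log n)$ bits. A cell thus takes $O(r+\log^\delta n)$ bits, which is $O(1)$ words. All the searches are walks of constant length in the trie, using tables on the bitmaps.

To keep the list free of holes, we replace a deleted cell by the last cell. We find the parent of the moved cell by searching for its prefix. The list is stored in pages of $\lceil\log^2n\rceil$ cells, taken from a preallocated pool with a free list. The page table of a zone and its one partly filled page take $O(S/\log n)$ bits. There are $O(M)$ cells in total.
\end{proof}

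\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We describe the structure for openings. Closings are handled by a mirror-image copy.

A position is \defn{far} if its mate lies in another segment. A table applied to one segment identifies its far positions and matches all the others. The far openings of a segment have decreasing mates. Call a far opening a \defn{leader} if it is the first one in its segment whose mate lies in a given segment.

If we contract $t$ consecutive intervals in a noncrossing matching, the result is outerplanar, so fewer than $2t$ pairs of intervals are joined by arcs. Hence there are $O(n/\log n)$ leaders, and only $O(n/S)$ pairs of zones are joined.

We store the mates of the leaders in three sparse maps. The first holds the leaders whose mates are in their own zone, and the second holds the other leaders. In both maps, the value is the offset of the mate within its zone, which takes $O(\log\log n)$ bits. The third map stores the \emph{zone} of the mate for an entry of the second map, but only if that entry is the first in its own zone or if the preceding entry leads to a different zone.

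The arcs that leave a zone to the right are nested, so the third map has at most one entry per joined pair of zones. By Lemma~\ref{lem:sparse}, the three maps take $O(n/\log^{1-\delta}n)$ bits. The mate of a leader can be recovered with one predecessor search in the third map. To insert or delete a leader, we first read the destination zones of its two neighbors in the second map, and then correct $O(1)$ entries.

\emph{Queries.} Let $q$ be a far opening. Find the last leader $q'\le q$, and let $j$ be the number of far openings in $(q',q]$. The mates of $q$ and $q'$ lie in the same segment. Since arcs do not cross, the far openings in $(q',q]$ are matched exactly with the far closings in $[\mate(q),\mate(q'))$. So either $q=q'$, or $\mate(q)$ is the $j$-th far closing before $\mate(q')$. A table finds it.

\emph{Updates.} Let $D$ be the set of at most six positions whose mates are changed by a rotation. Their new mates are known from $O(1)$ queries. Whether a far opening is a leader depends only on its own mate and on the mate of the preceding far opening in its segment. So a position outside $D$ can change status only if it is the first far opening outside $D$ that follows some element of $D$ in the same segment. This leaves $O(1)$ positions to examine.

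Before changing anything, we compute the new status and mate of each of these positions and of each position in $D$. For this we use the new contents of the affected segments, the known mates on $D$, and queries to the old structure elsewhere. We then rewrite the bits at $D$ and make $O(1)$ changes to the maps. During these changes the maps exceed their size bounds by only $O(1)$ entries.

The tables take $O(\sqrt n)$ bits, so the total space is as claimed.
\end{proof}

\section{Applying the Simulations}\label{sec:apps}

\paragraph{Balanced and self-adjusting trees.}
Splay trees \cite{ST}, red-black trees \cite{GS}, and AVL trees can all be written with $O(1)$ fingers and $O(1)$ balance bits per node. The one step that needs comment is replacing a deleted node $x$ by its successor $y$. To do this, rotate $y$ upward until it has passed $x$, and then splice out $x$. This produces the intended shape, in time proportional to the length of the path from $x$ to $y$. The join that follows a deletion in a splay tree is implemented by one rotation and one splice in the same way. Theorem~\ref{thm:dynamic} now gives the following.

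\begin{cor}
Suppose that the tree holds $U^{\Omega(1)}$ keys. Splay trees, red-black trees, and AVL trees, with insertions and deletions, can be implemented deterministically in $\log\binom Un+nv+O(n)$ bits. After preprocessing, the total running time increases by only a constant factor.
\end{cor}

This does not conflict with the dictionary lower bound of \cite{LLYZ}. That bound concerns updates at random keys, which a search tree needs $\Omega(\log n)$ steps to reach. Our simulation takes constant time per step, including on sequences where the tree itself takes only $O(1)$ steps per update.

\paragraph{Competitive search trees.}
Raman, Raman, and Satti \cite{RRS} store a static set of $n$ keys in $\log\binom Un+o(n)+O(\log\log U)$ bits, so that the key of any given rank can be found in $O(1)$ time. Combine their structure with an array of values, indexed by rank, and with Theorem~\ref{thm:fixed}.

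\begin{cor}
A search tree on a fixed set of keys can be stored in
\[
\log\tbinom Un+nv+2n+o(n)+O(\log\log U)
\]
bits, with $O(1)$ worst-case time for each move, access, and rotation.
\end{cor}

This matches \eqref{eq:lower} up to lower-order terms. Since the slowdown is a constant, every competitive guarantee carries over. For example, splay trees were recently shown to be $O(\log\log n\cdot(\log\log\log n)^2)$-competitive \cite{CHH}, and they need no balance bits. They therefore achieve that ratio in this space. If they are dynamically optimal, then they remain so with only $o(1)$ wasted bits per key.

\end{document}
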